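\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Disc}{\mathsf{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\Proj}{\textnormal{\textsc{proj}}}
\newcommand{\Fix}{\textnormal{\textsc{fix}}}
\newcommand{\Small}{\textnormal{\textsc{small}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\title{The Internal Logic of a Tiny Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

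\begin{document}
\maketitle

\begin{abstract}
We determine exactly which statements of ordinary topos logic follow from
the tininess of an inhabited object $\T$. They are the consequences of two
axioms that use no modality: $\T$ is projective, and every endofunction
$F$ on the $\T$-discrete subsets of a set has a $U$ with
$F(U)\subseteq U$. With one more axiom about size, we obtain a complete
modality-free axiomatisation of Riley's type theory with a tiny object, in
its extensional, impredicative form. The fixed-point axiom does not follow
from the preservation of finite colimits by $(-)^\T$.
\end{abstract}

\tableofcontents

\section{Introduction}

An object $\T$ of a topos is \emph{tiny} when the functor $(-)^\T$ has a
right adjoint $\surd$. Lawvere~\cite{Law80} brought this `amazing right
adjoint' into synthetic differential geometry, where it turns a
differential form on $X$ into a function on $X$. Applied to an interval,
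it builds the universes of fibrations in cubical sets~\cite{LOPS18}. Both
subjects are otherwise carried out in the internal language of a topos,
and in both the adjoint marks the place where that language stops. It
gives a bijection between \emph{global} maps $X^\T\to Y$ and
$X\to\surd Y$, and postulating the same bijection between function types
collapses $\T$ to a point~\cite{Yet87,LOPS18}. Lawvere called for a
formalism able to handle it~\cite{Law04}, and Riley~\cite{Ril24} gave one
by adding context locks to Martin-L\"of type theory.

A larger language raises the question of what has been gained in the
smaller one. Which statements that do not mention $\surd$ follow from
tininess? Some are easy to find: $(-)^\T$ preserves colimits, which gives
the higher-dimensional induction principles of~\cite[\S4.1]{Ril24}. We
show that these are not all, and that one further principle accounts for
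the rest.

Call a set \emph{discrete} if every function from $\T$ to it is constant,
and write $\Disc(X)$ for the set of discrete subsets of $X$. For each
object $X$, consider the following two sentences of the internal language.
\begin{align*}
&\Proj && \forall R\subseteq\T\times X.\
 (\forall t\,\exists x.\,R(t,x))\Rightarrow
 \exists p:X^\T.\,\forall t.\,R(t,p(t))\\
&\Fix && \forall F:\Disc(X)\to\Disc(X).\ \exists U:\Disc(X).\
 F(U)\subseteq U
\end{align*}
The function $F$ is not assumed to be monotone.

\begin{theorem}\label{thm:main}
Let $\T$ be an inhabited object of an elementary topos $\E$ with a natural
numbers object. The following are equivalent.
\begin{enumerate}
\item There is a conservative logical functor $L:\E\to\E'$ such that $L\T$
is tiny in the topos $\E'$.
\item \Proj{} and \Fix{} hold in $\E$ for every object $X$.
\end{enumerate}
\end{theorem}

Thus, although the adjoint cannot be stated internally, all its internal
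consequences can be axiomatised internally. A proof that uses it, in any
formalism that is sound for toposes with a tiny object, can be replaced by
an ordinary proof from these two schemes.

There are two obstacles to constructing $\E'$: the axioms say nothing
about global maps, and nothing in them bounds the size of $\surd Y$. We
first use \Fix{} to adjoin to each object a generic discrete subobject,
which turns out to contain all the global ones. We then pass to smaller
toposes whose objects have bounded size over the discrete objects. In each
of these $\surd$ can be constructed, and any given sentence has its
original meaning in all sufficiently large ones. A reduced product
finishes the proof.

Our results concern $1$-toposes and inhabited $\T$. This covers the
infinitesimals of synthetic differential geometry and the cubical
intervals. It does not cover univalent type theory, or the object of
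variables used for abstract syntax in~\cite[\S5]{Ril24}.

\paragraph{Related Work.}
Existing formal treatments of tininess enlarge the language. They use
crisp variables~\cite{LOPS18,Mye22}, transpension~\cite{ND24}, or a
dependent right adjoint~\cite{BCM20,GCK22,Ril24}. We know of no earlier
description of what any of them proves in the ordinary language.

The structure theory of tiny objects begins with Yetter~\cite{Yet87}, who
also records results of Freyd. The role of the discrete objects, as a base
over which the adjunction is enriched, is studied there and by Kock and
Reyes~\cite{KR99}. Ruiz Hern\'andez and Sol\'orzano~\cite{RS26} have
recently continued this theory for elementary and precohesive toposes.
Those papers draw consequences from tininess, and our main task is the
converse.

We borrow several techniques. Adjoining generic elements by a filtered
colimit of slices goes back to Freyd~\cite{Fre72}. The construction in
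Section~\ref{sec:adjoint} follows the pattern of the adjoint functor
theorem, whose indexed form is due to Par\'e and
Schumacher~\cite{PS78}. Trading an external property for an internal
statement about functions is in the spirit of Herbrand's theorem and of
Nelson's reduction algorithm for nonstandard analysis~\cite{Nel77}.
Finally, \Fix{} resembles the Bourbaki--Witt principle, which holds in
Grothendieck toposes and fails in realisability toposes~\cite{BL13}.

\paragraph{Contributions.}
\begin{itemize}
\item In Section~\ref{sec:axioms} we study the two axioms and show that a
tiny object satisfies them.
\item In Section~\ref{sec:recover} we recover the amazing right adjoint
from the axioms, proving Theorem~\ref{thm:main}.
\item In Section~\ref{sec:universes} we allow universes closed under
$\surd$, and axiomatise the lock-free part of Riley's type theory in its
extensional, impredicative form.
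\item In Section~\ref{sec:applications} we treat many tiny objects at
once, and show that the two axioms are independent and that the passage to
$\E'$ is unavoidable.
\end{itemize}

\paragraph{Terminology.}
A \emph{topos} is an elementary topos with a natural numbers object $\N$,
regarded as a small category. A functor is \emph{logical} if it preserves
finite limits and power objects. It then preserves finite colimits, $\N$,
and the interpretation of the internal language. An \emph{extension} is a
conservative logical functor, so it also reflects the truth of sentences.
We use that slices and products of toposes, and filtered colimits of
toposes along logical functors, are toposes. A finite diagram or a true
sentence in such a colimit comes from some stage. See~\cite{Joh02,LS86}
for these facts. \emph{Inhabited} means that $\T\to1$ is an epimorphism,
and $\T$ is assumed inhabited throughout.

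\section{The Axioms}\label{sec:axioms}

\paragraph{Paths.}
We call an element $p$ of $X^\T$ a \emph{path} in $X$. It is
\emph{constant} if $p(t)=p(t')$ for all $t,t'$. As $\T$ is inhabited, a
constant path has a unique value. So an object $I$ is discrete exactly
when the canonical map $I\to I^\T$ is invertible.

\paragraph{Projectivity.}
The scheme \Proj{} holds exactly when $(-)^\T$ preserves epimorphisms.
Indeed, given $e:X\epi Y$ and a path $q$ in $Y$, apply \Proj{} to the
relation $e(x)=q(t)$. Conversely, let $R$ range over total relations, and
lift the path $t\mapsto(R,t)$ along the epimorphism
$\{(R,t,x)\mid R(t,x)\}\epi\{(R,t)\}$.

\paragraph{Fixed Points.}
One may think of $F$ in \Fix{} as an attempt to find something that a
discrete subset has left out. The axiom says that each attempt fails
somewhere. It is much weaker than asking for a largest element of
$\Disc(X)$. Since singletons are discrete, that would make $X$ itself
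discrete.

\subsection{Basic Consequences}

\begin{lemma}\label{lem:inherit}
If \Proj{} and \Fix{} hold for $X$, they hold for every subobject
$X'\subseteq X$. Hence if they hold throughout $\E$, they hold throughout
every slice of $\E$ and every filtered colimit of slices.
\end{lemma}
\begin{proof}
This is clear for \Proj. Given $F:\Disc(X')\to\Disc(X')$, apply \Fix{} for
$X$ to $U\mapsto F(U\cap X')$. The resulting $U$ satisfies
$F(U\cap X')\subseteq U\cap X'$. For the last claim, an object
$X\to\Gamma$ of $\E/\Gamma$ is a subobject of $\Gamma\times X\to\Gamma$,
which is the image of $X$ under a logical functor.
\end{proof}

\begin{lemma}\label{lem:two}
If \Fix{} holds for $2=\{0,1\}$, then $2$ is discrete.
\end{lemma}
\begin{proof}
Let $\delta$ be the proposition that $2$ is discrete. A subset
$U\subseteq2$ is discrete if and only if
$(0\in U\wedge1\in U)\Rightarrow\delta$. For the `if' direction, two
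values of a path in $U$ are either equal or distinct, and in the second
case $\delta$ holds and makes them equal. So we may define
$F:\Disc(2)\to\Disc(2)$ by
\[
0\in F(U)\iff(0\in U\Rightarrow\delta),\qquad 1\in F(U)\iff 0\in U.
\]
Let $U$ be discrete with $F(U)\subseteq U$. If $0\in U$, then $1\in U$ and
so $\delta$ holds. This shows $0\in F(U)$. Hence $0\in U$, and $\delta$
follows.
\end{proof}

\begin{lemma}\label{lem:closure}
Suppose \Proj{} holds and $2$ is discrete. Then, internally:
\begin{enumerate}
\item Discrete sets are closed under subsets, quotients, finite products
and finite sums. In particular a union of finitely many discrete subsets
is discrete.
\item If $I$ is discrete and $(V_i)_{i\in I}$ are subsets of $X$, every
path in $\bigcup_iV_i$ is a path in some $V_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subsets, finite products and the empty set are clear. A path in a quotient
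lifts, by \Proj. A path in $X+Y$ lies over a constant path in $2$, and so
lies in one summand. For (2), use \Proj{} to choose a path $i$ in $I$ with
$p(t)\in V_{i(t)}$ for all $t$. This path is constant.
\end{proof}

\subsection{Soundness}

\begin{definition}
Given a subobject $S\subseteq X^\T$, a \emph{clique} of $S$ is a subobject
$V\subseteq X$ with $V^\T\subseteq S$.
\end{definition}

For example, the discrete subobjects are the cliques of the object of
constant paths. If $\T$ is tiny, every $S$ has a largest clique, namely
the pullback of $\surd S\mono\surd(X^\T)$ along the unit
$X\to\surd(X^\T)$.

\begin{proposition}\label{prop:sound}
If $\T$ is tiny, then \Proj{} and \Fix{} hold for every $X$. Moreover, a
witness $U$ for \Fix{} is given by a morphism
$\Disc(X)^{\Disc(X)}\to\Disc(X)$.
\end{proposition}
\begin{proof}
A left adjoint preserves epimorphisms, which gives \Proj. Put
$\Xi=\Disc(X)^{\Disc(X)}$ and
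\[
S=\{(p,q)\in\Xi^\T\times X^\T\mid
 p\text{ constant}\Rightarrow q\text{ constant}\}.
\]
A subobject $V\subseteq\Xi\times X$ is a clique of $S$ exactly when,
internally, each fibre $V_F\subseteq X$ is discrete. Let $V$ be the
largest clique. The subobject with fibres $F(V_F)$ is again a clique, so
it is contained in $V$. That is, $F(V_F)\subseteq V_F$ for all $F$.
\end{proof}

Extensions reflect truth, so this proves that (1) implies (2) in
Theorem~\ref{thm:main}.

\section{Recovering the Amazing Right Adjoint}\label{sec:recover}

Now suppose that \Proj{} and \Fix{} hold throughout $\E$. We construct two
extensions $\E\to\E_1\to\E_2$, with $\T$ tiny in $\E_2$. We use the same
name for an object and its images.

\subsection{Largest Discrete Subobjects}

\begin{proposition}\label{prop:flat}
There is an extension $\E\to\E_1$, with $\E_1$ a filtered colimit of
slices of $\E$, such that every object $X$ of $\E_1$ has a largest
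discrete subobject $\flat X$.
\end{proposition}

Here `largest' refers to the external poset of subobjects. The notation is
that of cohesive type theory~\cite{Shu18}.

\begin{proof}
For a finite set $J$ of objects of $\E$, put
$\Disc_J=\prod_{X\in J}\Disc(X)$, with elements $u=(u_X)$. A
\emph{challenge} over $J$ is a pair $(X,F)$ of an object $X\in J$ and a
morphism $F:\Disc_J\to\Disc(X)$. By composing with the projection, we also
regard it as a challenge over any $J'\supseteq J$. A \emph{condition} is a
pair $\alpha=(J,C)$ with $C$ a finite set of challenges over $J$. Define
\[
\Gamma_\alpha=\{u\in\Disc_J\mid
 F(u)\subseteq u_X\text{ for all }(X,F)\in C\}.
\]
Conditions are directed under inclusion of both components, and for
$\alpha\le\beta$ the projection restricts to a map
$\Gamma_\beta\to\Gamma_\alpha$. Let $\E_1$ be the colimit of the slices
$\E/\Gamma_\alpha$ along the pullback functors.

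Each $\Gamma_\alpha$ is inhabited. Indeed, by Lemmas~\ref{lem:two}
and~\ref{lem:closure} we have $\Disc_J\cong\Disc(\coprod_{X\in J}X)$, and
the formula
\[
G(u)_X=\bigcup_{(X,F)\in C}F(u)
\]
defines an endomorphism $G$ of this object. By \Fix{} there exists $u$
with $G(u)\subseteq u$, and this says that $u\in\Gamma_\alpha$. So each
functor $\E\to\E/\Gamma_\alpha$ is conservative, and therefore so is
$\E\to\E_1$.

For $X$ in $\E$, the projections $u\mapsto u_X$ define a discrete
subobject $\flat X$ of $X$ in $\E_1$. Let $V$ be any other. It is
represented by a morphism $V:\Gamma_\alpha\to\Disc(X)$ for some
$\alpha=(J,C)$ with $X\in J$. For $u\in\Disc_J$, put
\[
F(u)=\{x\in X\mid u\in\Gamma_\alpha\text{ and }x\in V(u)\}.
\]
If there is a path in $F(u)$, then $u\in\Gamma_\alpha$ because $\T$ is
inhabited. The path then lies in $V(u)$ and is constant. So $(X,F)$ is a
challenge. Over the condition $(J,C\cup\{(X,F)\})$ we have
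$V(u)=F(u)\subseteq u_X$, and thus $V\subseteq\flat X$ in $\E_1$.

Finally, every object $Y$ of $\E_1$ is a subobject of some $X$ from $\E$,
and $Y\cap\flat X$ is its largest discrete subobject.
\end{proof}

The axioms hold in $\E_1$ by Lemma~\ref{lem:inherit}. We work in $\E_1$
until the end of Section~\ref{sec:adjoint}.

\begin{lemma}\label{lem:clique}
Every morphism from a discrete object to $X$ factors through $\flat X$.
Every subobject $S\subseteq X^\T$ has a largest clique.
\end{lemma}
\begin{proof}
The image of a discrete object is discrete, which gives the first claim.
For the second, let $K=\{V\in\Pow X\mid V^\T\subseteq S\}$ and form
$\bigcup_{V\in\flat K}V$. This is a clique by Lemma~\ref{lem:closure}(2).
Any clique is a morphism $1\to K$, which factors through $\flat K$, so it
is contained in this union.
\end{proof}

\subsection{Bounded Objects}

\begin{definition}
An object $B$ is a \emph{gauge} if each of $\T$, $\N$, $B\times B$ and
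$B^\T$ admits a monomorphism into $B$. An object is \emph{$B$-bounded} if
it is a quotient of a subobject of $I\times B$ for some discrete $I$. We
write $\E^B$ for the full subcategory of $B$-bounded objects of $\E_1$.
\end{definition}

\begin{lemma}\label{lem:gauge}
Every object $X$ embeds in a gauge.
\end{lemma}
\begin{proof}
Let $K=\mathsf{List}(\T+2)\times(X+\T+\N)$ and $B=\Pow K$. Prepending to a
list is a monomorphism $(\T+2)\times K\mono K$, so both $\T\times K$ and
$K+K$ embed in $K$. Taking direct images, $B^\T\cong\Pow(\T\times K)$ and
$B\times B\cong\Pow(K+K)$ embed in $B$. The empty list and the singleton
map give $X+\T+\N\mono K\mono B$.
\end{proof}

\begin{proposition}\label{prop:bounded}
For a gauge $B$, the subcategory $\E^B$ contains $\T$ and $\N$ and is
closed under finite limits, subobjects, quotients and $(-)^\T$. It is a
topos. If $X$ and $\Pow X$ are both $B$-bounded, then $\Pow X$ is also the
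power object of $X$ in $\E^B$.
\end{proposition}
\begin{proof}
Closure under subobjects and quotients is immediate, and $\E^B$ contains
the subobjects $1$, $\T$ and $\N$ of $B$. Closure under products follows
from $(I\times B)\times(I'\times B)\mono(I\times I')\times B$. If $X$ is a
quotient of $A\subseteq I\times B$, then by \Proj{} the object $X^\T$ is a
quotient of
\[
A^\T\subseteq I^\T\times B^\T\cong I\times B^\T\mono I\times B.
\]

For any object $X$ of $\E_1$, let $(B\rightharpoonup X)$ be the object of
partial functions, and put
\[
X_B=\{f(b)\mid f\in\flat(B\rightharpoonup X),\ b\in\operatorname{dom}f\}
\subseteq X.
\]
This is $B$-bounded. Let $g:Y\to X$ be a morphism with $Y$ a quotient of
$A\subseteq I\times B$, where $I$ is discrete. The composite $A\to X$
transposes to a map $I\to(B\rightharpoonup X)$, which factors through
$\flat(B\rightharpoonup X)$. So $g$ factors through $X_B$.

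Consequently, for $X$ and $Y$ in $\E^B$, morphisms $Y\to(\Pow X)_B$
correspond naturally to subobjects of $Y\times X$. These subobjects are
the same in $\E^B$ as in $\E_1$. Hence $(\Pow X)_B$ is a power object of
$X$ in $\E^B$, and it equals $\Pow X$ when that is $B$-bounded. The
universal property of $\N$ restricts to the full subcategory.
\end{proof}

\subsection{Adjointness}\label{sec:adjoint}

\begin{proposition}\label{prop:tiny}
For every gauge $B$, the object $\T$ is tiny in $\E^B$.
\end{proposition}
\begin{proof}
Fix $Y$ in $\E^B$. A \emph{graph} is a $B$-bounded object $X$ with a
morphism $\varphi:X^\T\to Y$. A map of graphs $(X,\varphi)\to(X',\varphi')$
is a morphism $f:X\to X'$ with $\varphi'\circ f^\T=\varphi$. A value of
the right adjoint at $Y$ is the same thing as a terminal graph, so we
construct one.

\emph{The construction.} In $\E_1$, form the objects
\begin{align*}
G&=\{(C,\psi)\mid C\subseteq B,\ \psi:C^\T\to Y\},\\
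Z&=\{((C,\psi),b)\in\flat G\times B\mid b\in C\}.
\end{align*}
Then $Z$ is $B$-bounded. A path in $Z$ consists of a constant first
component $(C,\psi)$ and a path $q$ in $C$. Sending it to $\psi(q)$
defines $\zeta:Z^\T\to Y$.

By Lemma~\ref{lem:clique}, there is a largest clique
$R\subseteq Z\times Z$ of
\[
S=\{(p,q)\in Z^\T\times Z^\T\mid\zeta(p)=\zeta(q)\}.
\]
The diagonal and the converse of $R$ are cliques. So is $R\circ R$: if
$(p,r)$ is a path in it, \Proj{} gives a path $q$ such that $(p,q)$ and
$(q,r)$ are paths in $R$. By maximality, $R$ is an equivalence relation.
Let $\pi:Z\epi W$ be its quotient. The map $\pi^\T$ is an epimorphism with
kernel pair $R^\T\subseteq S$, so $\zeta=\varepsilon\circ\pi^\T$ for a
unique $\varepsilon:W^\T\to Y$. We claim that $(W,\varepsilon)$ is
terminal.

\emph{Uniqueness.} Let $f,g:(X,\varphi)\to(W,\varepsilon)$ be maps of
graphs, and put
\[
R'=\{(z,z')\mid\exists x.\ \pi(z)=f(x)\wedge\pi(z')=g(x)\}.
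\]
For a path $(p,q)$ in $R'$, \Proj{} gives a path $s$ in $X$ with
$\pi\circ p=f\circ s$ and $\pi\circ q=g\circ s$. Then
\[
\zeta(p)=\varepsilon(f\circ s)=\varphi(s)=\varepsilon(g\circ s)=\zeta(q).
\]
So $R'$ is a clique, and $R'\subseteq R$. Since $\pi$ is surjective, this
gives $f=g$.

\emph{Existence.} Given a graph $(X,\varphi)$, choose $e:A\epi X$ with
$A\subseteq I\times B$ and $I$ discrete. Make $A$ a graph using
$\varphi\circ e^\T$. For $i\in I$, put
\[
C_i=\{b\mid(i,b)\in A\},\qquad
\psi_i(q)=\varphi(\lambda t.\,e(i,q(t))).
\]
The morphism $i\mapsto(C_i,\psi_i)$ from $I$ to $G$ factors through
$\flat G$. We can therefore define $k:A\to Z$ by
$k(i,b)=((C_i,\psi_i),b)$. Every path in $A$ has constant first component,
so $k$ is a map of graphs, and hence so is $\pi k:A\to W$.

The kernel pair $A\times_XA$ is $B$-bounded, and becomes a graph through
its map to $X$. Both projections to $A$ are then maps of graphs. By
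uniqueness, $\pi k$ coequalises them, so $\pi k=he$ for some $h:X\to W$.
Finally, $\varepsilon\circ h^\T\circ e^\T=\varphi\circ e^\T$ and $e^\T$ is
an epimorphism, so $h$ is a map of graphs.
\end{proof}

\subsection{Removing the Bound}

Given toposes $\mathcal F_\lambda$ indexed by a directed preorder, their
\emph{topos of germs} is the filtered colimit
\[
\operatorname*{colim}_{\lambda}\ \prod_{\mu\ge\lambda}\mathcal F_\mu
\]
along the projections. Its topos structure is computed componentwise. If
the components of an object are tiny from some index on, the object is
tiny, since the right adjoint, unit and counit can also be taken
componentwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove that (2) implies (1). Preorder the gauges of $\E_1$ by
the existence of a monomorphism. By Lemma~\ref{lem:gauge} this preorder is
directed, and every object of $\E_1$ lies in $\E^B$ for all sufficiently
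large $B$. Let $\E_2$ be the topos of germs of the $\E^B$, and send each
object or morphism of $\E_1$ to the germ of the constant family.

By Proposition~\ref{prop:bounded}, any given finite limit or power object
of $\E_1$ keeps its universal property in all sufficiently large $\E^B$.
So this functor is logical. It is conservative, since a morphism
invertible in some $\E^B$ is invertible in $\E_1$. By
Proposition~\ref{prop:tiny}, $\T$ is tiny in $\E_2$. The composite
$\E\to\E_1\to\E_2$ is the required extension.
\end{proof}

\begin{corollary}\label{cor:hol}
Let $\mathcal H$ be a theory in intuitionistic higher-order arithmetic
that proves a type $\T$ inhabited. A sentence holds in every topos model
of $\mathcal H$ in which $\T$ is tiny if and only if it is provable from
$\mathcal H$, \Proj{} and \Fix.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, let $\E$ be
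the topos generated by $\mathcal H$ and the two schemes, in which exactly
the provable sentences hold~\cite{LS86}. Each of its objects is a
subobject of a type, so Lemma~\ref{lem:inherit} gives the axioms
throughout $\E$. A sentence true in the extension supplied by
Theorem~\ref{thm:main} is true in $\E$.
\end{proof}

\section{Universes}\label{sec:universes}

Riley's formation rule asserts more than tininess: it also makes each
universe closed under $\surd$. We now account for this.

\paragraph{The Base Theory.}
Let $\TT$ be extensional Martin-L\"of type theory with $\Pi$, $\Sigma$,
identity types, $\N$, and an impredicative type $\Omega$ that classifies
subsingleton types up to logical equivalence. Each type has a level $n$,
and the types of level $n$ are the elements of a universe $\U_n$ of level
$n+1$. A lifting operation raises the level of a type, up to isomorphism.
The types $\N$ and $\Omega$, and the propositions, have level $0$. We
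allow any further closed constants and axioms, and fix a closed type
$\T:\U_0$ that is provably inhabited.

The closed types of $\TT$ form a topos (see~\cite{Mai05}). Put
$\El_n=\sum_{A:\U_n}A$, and call a morphism \emph{$n$-small} if it is a
pullback of $\El_n\to\U_n$. Monomorphisms are $n$-small, and $n$-small
morphisms are closed under composition and under dependent products along
$n$-small morphisms. These closure properties are witnessed by structure
maps on the universes, so they persist along logical functors.

\paragraph{The Modal Theory.}
Let $\TT_\surd$ be $\TT$ with the rules of~\cite{Ril24}, which we read in
the algebraic form of~\cite{BCM20,GCK22}:
\begin{itemize}
\item There is a functor $\Gamma\mapsto(\Gamma,\lock)$ on contexts, right
adjoint to $\Gamma\mapsto(\Gamma,i:\T)$.
\item A type $A$ over $(\Gamma,\lock)$ gives a type $\surd A$ of the same
level over $\Gamma$, with a bijection between terms of $A$ and terms of
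$\surd A$. Both are stable under substitution in $\Gamma$.
\end{itemize}
Riley's keys and unit operation describe the action of the counit and unit
substitutions. His eliminator is the inverse bijection followed by the
unit. We impose no equation between $\surd$ and lifting.

\paragraph{The Size Axiom.}
For levels $m\ge n$, the axiom \Small{} is the following statement, with
`there are' read as $\Sigma$.
\begin{quote}
For all $\Gamma:\U_m$, $X:\Gamma\to\U_m$, $A:\Gamma^\T\to\U_n$ and
\[
\varphi:\textstyle\prod_{p:\Gamma^\T}\big(\prod_tX(p(t))\big)\to A(p),
\]
there are $Y:\Gamma\to\U_n$, $h:\prod_\gamma X(\gamma)\to Y(\gamma)$ and
\[
\psi:\textstyle\prod_{p:\Gamma^\T}\big(\prod_tY(p(t))\big)\to A(p)
\]
such that $\psi(p,\lambda t.\,h(p(t),q(t)))=\varphi(p,q)$ for all $p,q$.
\end{quote}
In words: an operation on paths with small values depends on only a small
amount of information about the points of the path.

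Let $\TT^+$ be $\TT$ with constants inhabiting \Small, and inhabiting
\Proj{} and \Fix{} for each $X=\El_m$. In \Fix{} we now also read
$\exists$ as $\Sigma$. Every closed type embeds in some $\El_m$, so the
proof of Lemma~\ref{lem:inherit} supplies these two axioms for all closed
types.

\begin{theorem}\label{thm:tt}
A closed type of $\TT$ is inhabited in $\TT_\surd$ if and only if it is
inhabited in $\TT^+$.
\end{theorem}

Each direction needs one new observation.

\begin{lemma}\label{lem:small-sound}
In a topos with universes as above, suppose $\T$ is tiny and $\surd$
preserves $n$-small morphisms. Then \Small{} has a global inhabitant for
every $m\ge n$.
\end{lemma}
\begin{proof}
Let $\Xi$ be the object of all data
$\xi=(\Gamma_\xi,X_\xi,A_\xi,\varphi_\xi)$. Form the total objects
$X'\to\Gamma'\to\Xi$ of the families $X_\xi$ and $\Gamma_\xi$. For a path
$p$ in $\Gamma'$, let $c(p)$ be the proposition that its image in $\Xi$ is
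constant. When this holds, $p$ is a path in $\Gamma_\xi$ for a unique
$\xi$. So
\[
A'(p)=\textstyle\prod_{c(p)}A_\xi(p)
\]
defines an $n$-small morphism $A'\to\Gamma'^{\,\T}$, and the maps
$\varphi_\xi$ define $\varphi':X'^{\,\T}\to A'$ over $\Gamma'^{\,\T}$.

Let $Y'\to\Gamma'$ be the pullback of $\surd A'\to\surd(\Gamma'^{\,\T})$
along the unit. It is $n$-small, so we may choose a classifying map
$\Gamma'\to\U_n$. The transpose of $\varphi'$ gives $h:X'\to Y'$ over
$\Gamma'$. The counit gives $\psi:Y'^{\,\T}\to A'$ over $\Gamma'^{\,\T}$,
with $\psi\circ h^\T=\varphi'$. On paths lying over a constant $\xi$ we
have $A'(p)\cong A_\xi(p)$. Restricting to these paths gives the required
$Y$, $h$ and $\psi$ as a function of $\xi$.
\end{proof}

\begin{lemma}\label{lem:small-complete}
Let $\E$ be the topos of closed types of $\TT^+$, and construct $\E_1$ as
in Section~\ref{sec:recover}. If $\U_n$ and $\El_n$ are $B$-bounded, then
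$\surd\El_n\to\surd\U_n$ is $n$-small, where $\surd$ is the right adjoint
in $\E^B$.
\end{lemma}
\begin{proof}
Put $\Gamma=\surd\U_n$ and $X=\surd\El_n$. Every object of $\E_1$ embeds
in an object of $\E$. Hence $\Gamma\to1$ and $X\to\Gamma$ are $m$-small
for some $m\ge n$. Apply \Small{} in $\E_1$, taking $A$ to be the counit
$\Gamma^\T\to\U_n$ and $\varphi$ to be the counit
$\varepsilon:X^\T\to\El_n$. These data are global, so we obtain an
$n$-small morphism $Y\to\Gamma$, a morphism $h:X\to Y$ over $\Gamma$, and
$\psi:Y^\T\to\El_n$ with $\psi\circ h^\T=\varepsilon$.

Replace $Y$ by the image of $h$. It is still $n$-small over $\Gamma$, and
it is now $B$-bounded. So $\psi$ has a transpose $r:Y\to X$, and the
equation $\psi\circ h^\T=\varepsilon$ gives $rh=\mathrm{id}$. Thus $h$ is
both monic and epic, and is an isomorphism. The pullback square exhibiting
$X\to\Gamma$ as $n$-small lies in $\E^B$.
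\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tt}]
Consider first the topos of closed types of $\TT_\surd$. The contexts
$(x:A,\lock)$ and $(f:\T\to A)$ are both exponentials of $A$ by $\T$, and
so are isomorphic. It follows that $\surd$ is right adjoint to $(-)^\T$ on
closed types; compare~\cite[\S3.2]{Ril24}. For $\Gamma=\surd\U_n$, the
counit gives a type $A$ of level $n$ over $(\Gamma,\lock)$, and
$\sum_\Gamma\surd A$ has the universal property of $\surd\El_n$. Since
$\surd$ preserves pullbacks, it therefore preserves $n$-small morphisms.
By Proposition~\ref{prop:sound} and Lemma~\ref{lem:small-sound}, every new
constant of $\TT^+$ can be defined in $\TT_\surd$. This proves the `if'
direction.

Conversely, let $\E$ be the topos of closed types of $\TT^+$, and let
$L:\E\to\E_1\to\E_2$ be the extension of Section~\ref{sec:recover}. By
Lemma~\ref{lem:small-complete}, for each $n$ the morphism
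$\surd\El_n\to\surd\U_n$ of $\E_2$ is classified by some
$\rho_n:\surd\U_n\to\U_n$.

We interpret $\TT_\surd$ in $\E_2$, using the construction of dependent
right adjoints from~\cite{BCM20}. Contexts are objects, and types of level
$n$ over $\Gamma$ are morphisms $\Gamma\to\U_n$. The type formers and
constants of $\TT$ are given by the images under $L$ of their structure
maps in $\E$. In particular a closed type $C$ of $\TT$ is interpreted by
$LC$. The context $(\Gamma,\lock)$ is $\Gamma^\T$. For
$A:\Gamma^\T\to\U_n$ with transpose $\bar A$, put
$\surd A=\rho_n\circ\bar A$. Terms of $\surd A$ are lifts of $\bar A$ to
$\surd\El_n$. By adjointness these correspond to lifts of $A$ to $\El_n$,
which are the terms of $A$. Naturality of transposition makes all this
strictly stable under substitution.

An inhabitant of $C$ in $\TT_\surd$ now gives a morphism $1\to C$ in
$\E_2$. Any one of its components is a morphism $1\to C$ in $\E_1$, which
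is represented by a morphism $\Gamma_\alpha\to C$ in $\E$. In $\TT^+$ the
axiom \Fix{} supplies a witness, so the proof of
Proposition~\ref{prop:flat} gives a global element of $\Gamma_\alpha$.
Composing, we obtain a closed term of type $C$ in $\TT^+$.
\end{proof}

Riley's original theory is intensional and predicative. Without
univalence it is interpreted in $\TT_\surd$, so each of its lock-free
theorems is a theorem of $\TT^+$. We claim the converse only for
$\TT_\surd$.

\section{Applications}\label{sec:applications}

\paragraph{Synthetic Differential Geometry.}
Here one wants all the infinitesimal objects to be tiny
together~\cite{Koc06}. They are pointed and closed under products, so the
following applies.

\begin{corollary}
Let $\mathcal T$ be a set of pointed objects of $\E$, closed under finite
products. There is an extension in which all of them are tiny if and only
if each of them satisfies \Proj{} and \Fix.
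\end{corollary}
\begin{proof}
Necessity is Proposition~\ref{prop:sound}. Conversely, choose for each
$\T\in\mathcal T$ an extension $\E\to\E_\T$ in which $\T$ is tiny.
Preorder $\mathcal T$ by the relation `is a retract of'. This is directed,
because a pointed object is a retract of its product with any other. A
retract of a tiny object in a topos is tiny~\cite[Theorem~B]{RS26}, so
each member of $\mathcal T$ is tiny in all sufficiently late $\E_\T$. The
topos of germs is the required extension.
\end{proof}

So the form classifiers built from $\surd$ may be used freely to prove
statements of naive synthetic differential geometry. The only assumptions
this adds are the two schemes.

\paragraph{Grothendieck Toposes.}
In a Grothendieck topos no extension is needed, by a standard argument.
Suppose \Proj{} holds and $2$ is discrete. By Lemma~\ref{lem:colimits},
$(-)^\T$ preserves finite colimits and all constant objects are discrete.
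A coproduct lies over a constant object, so $(-)^\T$ preserves all
coproducts too. The special adjoint functor theorem then makes $\T$ tiny.
Thus in these toposes the axioms are equivalent to tininess itself, and no
such topos can separate \Fix{} from the preservation of finite colimits.

\paragraph{Higher-Dimensional Induction.}
The effective topos does separate them. So the amazing right adjoint
proves strictly more than the induction principles that express
preservation of finite colimits and of $\N$.

\begin{proposition}
In the effective topos, let $\T=\nabla2$. Then $(-)^\T$ preserves finite
colimits and $\N$, but the negation of \Fix{} holds for $X=\T^\N$.
\end{proposition}
\begin{proof}
We use the following facts from~\cite{vO08}. The functor $\nabla$ is right
adjoint to the global sections functor. Partitioned assemblies include
$\nabla2$, are projective, are closed under products, and cover every
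object. Subobjects of assemblies are assemblies.

Given $Y\epi Y'$, cover $Y'^{\,\T}$ by a partitioned assembly $P$. As
$P\times\T$ is projective, the map $P\to Y'^{\,\T}$ lifts to $Y^\T$. This
proves \Proj. A map $P\times\T\to2$ is independent of its second argument,
since the two points of $\T$ share a realiser. So $2$ is discrete, and
Lemma~\ref{lem:colimits} gives the first claim.

We have $X\cong\nabla S$, where $S=2^\N$ is uncountable. Let
$U\subseteq X$ be a discrete subobject. Two distinct points of $U$ with a
common realiser would give a non-constant map $\nabla2\to U$, so $U$ has
only countably many points. For each such $U$ choose $g_0(U)\in S$ that is
not a point of $U$. The function $g_0$ is defined on the global elements
of $\Disc(X)$, so it transposes to a morphism $g:\Disc(X)\to\nabla S$. The
object $\{U\in\Disc(X)\mid g(U)\in U\}$ has no global elements, and is
therefore initial. Hence $F(U)=\{g(U)\}$ refutes \Fix.
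\end{proof}

\paragraph{Simplicial Sets.}
In the other direction, the simplicial interval $\Delta^1$ satisfies
\Fix{} but not \Proj, as we check in Lemma~\ref{lem:simplicial}. So
neither axiom implies the other.

\paragraph{The No-Go Theorems.}
Theorem~\ref{thm:main} cannot be strengthened to say that $\T$ is already
tiny in $\E$. Start with any topos in which $\T\not\cong1$ is tiny, and
let $\E$ be the colimit of its slices over the powers $\T^n$, along the
projections. This adjoins points $t_1,t_2,\dots$ of $\T$, and the axioms
hold in $\E$ by Lemma~\ref{lem:inherit}. If $\T$ were tiny in $\E$, it
would have a largest discrete subobject, represented by some
$V\subseteq\T^n\times\T$. This would contain the point $t_{n+1}$, forcing
$V=\T^n\times\T$. Then $\T$ would be discrete, so its identity map would
be constant and $\T\cong1$. Tininess is therefore not itself an internal
property, although its internal consequences are exactly \Proj{} and
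\Fix.

\paragraph{Further Questions.}
We have used that `this path is constant' is a proposition, and that
$\flat X$ is a subobject of $X$. Neither survives in the presence of
higher types, and we do not know a corresponding axiomatisation for
univalent type theory. We also leave open the case of uninhabited $\T$,
and whether \Small{} follows from the other two axioms.

\appendix

\section{Proofs}

This appendix contains two calculations used only in
Section~\ref{sec:applications}.

\begin{lemma}\label{lem:colimits}
Suppose \Proj{} holds and $2$ is discrete. Then every object with
decidable equality, in particular $\N$, is discrete, and $(-)^\T$
preserves finite colimits.
\end{lemma}
\begin{proof}
For a path $p$ in such an object and any $t'$, the function $\T\to2$ that
tests whether $p(t)=p(t')$ is constant. So $p$ is constant.

The initial object is preserved because $\T$ is inhabited, and binary sums
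because $2$ is discrete. By \Proj{} and left exactness, $(-)^\T$ preserves
images, composites of relations, and quotients by equivalence relations.
For coequalisers, it remains to consider the equivalence relation
generated by a relation $R$. This is $\bigcup_{n\in\N}R_n$, where $R_0$ is
the diagonal and $R_{n+1}=R_n\circ(R\cup R^{\mathrm{op}})$. By
Lemma~\ref{lem:closure}(2), a path in this union lies in some $R_n$, and
binary unions are preserved. Induction on $n$ gives $(R_n)^\T=(R^\T)_n$.
So $(\bigcup_nR_n)^\T$ is the equivalence relation generated by $R^\T$.
\end{proof}

\begin{lemma}\label{lem:simplicial}
In simplicial sets, $\T=\Delta^1$ satisfies \Fix{} but not \Proj.
\end{lemma}
\begin{proof}
The identity of $\Delta^1\times\Delta^1$ is a $1$-simplex of
$(\Delta^1\times\Delta^1)^\T$. It does not lift along the epimorphism from
the disjoint union of the two triangles. So \Proj{} fails.

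For \Fix, the proof of Proposition~\ref{prop:sound} needs only a largest
subobject of $\Xi\times X$ with internally discrete fibres over $\Xi$. A
map $V\to\Xi$ has discrete fibres exactly when every prism
$\Delta^n\times\Delta^1\to V$ lying over a map $\Delta^n\to\Xi$ factors
through the projection to $\Delta^n$. We claim this is equivalent to the
following condition: every simplex of $V$ lying over a simplex of the form
$s_i\xi$ is itself of the form $s_iw$.

Each top simplex $\Delta^{n+1}\to\Delta^n\times\Delta^1$ of the prism has
a retraction over $\Delta^n$. For the $i$th one, send $(j,e)$ to $j$,
$i+e$ or $j+1$ according as $j<i$, $j=i$ or $j>i$. So discreteness of the
fibres implies the condition. Conversely, under the condition the top
simplices of a prism have the form $s_iw_i$. Consecutive ones share their
$(i+1)$st face, so $w_i=w_{i+1}$, and the prism factors through
$\Delta^n$.

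The condition concerns one simplex at a time, and $w$ is necessarily a
face of that simplex. So it is preserved by arbitrary unions of
subobjects, and a largest such subobject exists.
\end{proof}

\end{document}
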